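# Fixed Points of Asymptotically Nonexpansive Mappings under Renormings

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is shown that every subspace of a separable dual Banach space has an equivalent norm in which each asymptotically nonexpansive self-map of a closed bounded convex set has a fixed point. Hence this fixed point property does not imply reflexivity, and a space with an unconditional basis can be given it exactly when the space does not contain $c_0$. The result extends to continuous mappings of asymptotically nonexpansive type. For these mappings on weakly compact convex sets, a separable space has a suitable norm if and only if it does not contain $c_0$. We also settle a problem of Barroso and da Silva on Lin's norm for $\ell_1$.

## §1. Introduction

A long-standing theme of metric fixed point theory is the relation between reflexivity and the existence of fixed points. For nonexpansive mappings much is known. P.K. Lin [L] showed that the norm
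$$\|x\|_L=\sup_{k\ge0}\gamma_k\sum_{i>k}|x_i|,\qquad 0<\gamma_k<1,\quad \gamma_k\uparrow1,$$
gives $\ell_1$ the fixed point property. Further nonreflexive examples appear in [DJL]. T. Domínguez Benavides [D] proved that every reflexive space can be renormed to have this property, and according to the recent preprint [O] no renorming is needed.

The corresponding questions for the class introduced by Goebel and Kirk [GK] have remained open. Let $C$ be a closed bounded convex set. A map $T:C\to C$ is *asymptotically nonexpansive* if $\|T^nx-T^ny\|\le k_n\|x-y\|$ with $k_n\to1$. More generally [K], $T$ is of *asymptotically nonexpansive type* if
$$\lim_{n\to\infty}\ \sup_{y\in C}\big(\|T^nx-T^ny\|-\|x-y\|\big)=0\quad\text{for every }x\in C.\tag{$*$}$$
Does the fixed point property for asymptotically nonexpansive mappings force reflexivity, or can $\ell_1$ be renormed to have it? Can every separable reflexive space be renormed to have it? We answer these questions here.

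We shall produce a point $z$ with $T^nz\to z$. This is enough if some iterate $T^N$ is continuous. Indeed then $T^Nz=\lim_nT^{N+n}z=z$, and so $Tz=T^{nN+1}z\to z$.

Fixed points of asymptotically nonexpansive mappings have been obtained under uniform convexity [GK], near uniform convexity [X], uniform smoothness [LX], the uniform Opial condition [LTX] and uniform normal structure [KX]. For mappings satisfying $(*)$ see [K], [LS] and [DL]. These results concern weakly compact sets, and their hypotheses are uniform ones. Tsirelson's original reflexive space satisfies none of those hypotheses in any equivalent norm.

In the other direction, Dowling, Lennard and Turett [DLT] proved that a space containing $c_0$ always has a closed bounded convex set with a fixed point free asymptotically nonexpansive self-map. To our knowledge no nonreflexive space was known to have the fixed point property for these mappings. Barroso and da Silva [BS, Problem 1] recently asked whether Lin's space fails it for a Hölder variant of the class.

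Our starting point is the following renorming theorem.

**Theorem [OS].** *Every separable Banach space has an equivalent norm with the following property. If $(x_n)$ is weakly null and $\lim_m\lim_n|||x_m+x_n|||=\lim_n|||x_n|||>0$, then a subsequence of $(x_n)$ is equivalent to the unit vector basis of $c_0$.*

Odell and Schlumprecht attach a "type norm" to each center $c$ in a countable dense set, and they add these norms. An asymptotic equality for the sum then holds at every center. One may therefore move the center and use the equality again, and this builds an infinite sum with bounded partial sums.

We use this idea twice. On weakly compact sets it makes asymptotic centers, in the sense of [E], into strong minima. Without weak compactness asymptotic centers need not exist. We then use type norms whose centers lie in an auxiliary sequence space. These are combined with the weights $\gamma_k$ of [DJLT] and [L], and are tested against a specially chosen invariant mean.

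**Main Theorem.** *Let $X$ be a separable Banach space.*

a) *If $X$ does not contain $c_0$, then $X$ has an equivalent norm with the following property. Whenever $C\subseteq X$ is weakly compact and convex and $T:C\to C$ satisfies $(*)$ in this norm, there is $z\in C$ with $T^nz\to z$.*

b) *If $X$ is isomorphic to a subspace of a separable dual space, then $X$ has an equivalent norm for which the same holds for every closed bounded convex set $C$.*

c) *If $X$ contains $c_0$, then for every equivalent norm there are a weakly compact convex set $C\subseteq X$ and a continuous map $T:C\to C$ which satisfies $(*)$ and has no fixed point.*

The proof occupies §2. In §3 we draw the consequences described above and treat Lin's norm itself. Spaces are real, the sets $C$ are nonempty, and "contains" means "contains isomorphically". Unexplained terminology is that of [LT].

## §2. Proof of the Main Theorem

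We shall use three known results.

**Theorem ([DFJP], [BP], [OS, Lemma 2.1]).**

(a) *Every separable dual space is isomorphic to a subspace of a space with a boundedly complete basis.*

(b) *If $\inf_i\|d_i\|>0$ and the sums $\sum_{i\in F}d_i$ over finite sets $F$ are bounded, then $[(d_i)]$ contains $c_0$.*

(c) *For $c\in X$ the formula $\|x\|_c=\big\|x+\|x\|c\big\|+\big\|x-\|x\|c\big\|$ defines a norm, and $2\|x\|\le\|x\|_c\le2(1+\|c\|)\|x\|$.*

A *mean* on $C$ is a positive linear functional $f\mapsto\int f\,d\mu$ on the bounded functions on $C$, with $\int1\,d\mu=1$. Equivalently, it is a Radon probability on the space $\beta C$ of ultrafilters on $C$. Iterated integrals are evaluated from the inside out, and their order matters.

A mean is *invariant* if $\int f\circ T\,d\mu=\int f\,d\mu$ for all $f$. The invariant means form a weak* compact set. Fix a Banach limit LIM and put $\bar f(x)=\operatorname{LIM}_nf(T^nx)$. For each $x$, the functional $f\mapsto\bar f(x)$ is an invariant mean.

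In the first two lemmas $|||\cdot|||$ is any equivalent norm, $C$ is a closed convex set of diameter $D<\infty$, and $T:C\to C$ satisfies $(*)$ in this norm. We write
$$\tau_\mu(x)=\int|||x-y|||^2\,d\mu(y).$$
This function is convex, and it is $2D$-Lipschitz on $C$.

**Lemma 2.1.** *If $\mu$ is invariant then $\limsup_n\tau_\mu(T^nx)\le\tau_\mu(x)$ for all $x\in C$. If in addition $\int|||y-z|||\,d\mu(y)=0$ for some $z$, then $z\in C$ and $T^nz\to z$.*

*Proof.* Let $\varepsilon_n$ be the supremum in $(*)$. By invariance,
$$\tau_\mu(T^nx)=\int|||T^nx-T^ny|||^2\,d\mu(y)\le\int\big(|||x-y|||+\varepsilon_n\big)^2\,d\mu(y).$$
This gives the first assertion. Under the additional hypothesis $z$ lies in the closure of $C$, hence in $C$, and $\tau_\mu(x)=|||x-z|||^2$. Now take $x=z$. ∎

The next lemma replaces the approximants $x=\varepsilon a+(1-\varepsilon)Tx$ of [Br] and [R] (see also [LX]). We apply the contraction principle to means instead of points.

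**Lemma 2.2.** *Let $a\in C$, $m\in\mathbb N$ and $\eta>0$. There is an invariant mean $\nu$ such that for all invariant means $\mu$ and all $t\in[0,1]$,*
$$\int\tau_\mu\,d\nu\le\int\!\cdots\!\int\tau_\mu\Big(ta+\frac{1-t}m\sum_{i=1}^my_i\Big)\,d\nu(y_m)\cdots d\nu(y_1)+\eta .$$

*Proof.* Write $A_t=ta+\frac{1-t}m\sum y_i$ and fix $0<\varepsilon<1$. For a mean $\nu$ define a mean $\Lambda\nu$ by
$$\int f\,d\Lambda\nu=\int\!\cdots\!\int\bar f(A_\varepsilon)\,d\nu(y_m)\cdots d\nu(y_1).$$
It is invariant, because $\overline{f\circ T}=\bar f$.

Let $\kappa(\nu,\nu')$ be the supremum of $|\int f\,d\nu-\int f\,d\nu'|$ over the 1-Lipschitz functions $f$ on $C$. Thus $\kappa\le D$. If $f$ is 1-Lipschitz then so is $\bar f$, by $(*)$. Hence $\bar f(A_\varepsilon)$ is $\frac{1-\varepsilon}m$-Lipschitz in each variable, and integrating in other variables preserves this. Changing $\nu$ to $\nu'$ in one variable at a time gives
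$$\kappa(\Lambda\nu,\Lambda\nu')\le(1-\varepsilon)\kappa(\nu,\nu').$$
Starting with any mean and applying $\Lambda$ sufficiently often, we obtain an invariant mean $\nu$ with $\kappa(\nu,\Lambda\nu)\le\varepsilon^2$.

Let $\mu$ be invariant and put $I=\int\tau_\mu\,d\nu$. Let $g(t)$ be the iterated integral in the statement. Then $g$ is convex and $2D^2$-Lipschitz, and $g(0)\le I$ by convexity of $\tau_\mu$. Lemma 2.1 gives $\overline{\tau_\mu}\le\tau_\mu$, so
$$g(\varepsilon)\ge\int\tau_\mu\,d\Lambda\nu\ge I-2D\varepsilon^2 .$$
The chord of $g$ over $[0,\varepsilon]$ therefore has slope at least $-2D\varepsilon$. It follows that $g(t)\ge I-2D\varepsilon$ for $t\ge\varepsilon$. For $t\le\varepsilon$ we have $g(t)\ge g(\varepsilon)-2D^2\varepsilon$. It remains to choose $\varepsilon$ with $2D(1+D)\varepsilon\le\eta$. ∎

We turn to a). Let $\Gamma\ni0$ be a countable dense subset of $X$, and choose $p_c>0$ with $\sum_{c\in\Gamma}p_c(1+\|c\|)^2<\infty$. Let $(x_i^*)$ be norm one functionals separating the points of $X$, and put $|x|^2=\sum2^{-i}x_i^*(x)^2$. Define
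$$|||x|||^2=|x|^2+\sum_{c\in\Gamma}p_c\|x\|_c^2 .\tag{1}$$

**Lemma 2.3.** *Suppose $X$ does not contain $c_0$ and has the norm (1). Let $\mu$ be a mean on a weakly compact convex set $C$. Then $\tau_\mu$ has a unique minimizer $z$ on $C$, and every minimizing sequence in $C$ converges to $z$ in norm.*

*Proof.* The function $\tau_\mu$ is continuous, and the term $|\cdot|^2$ makes it strictly convex. So it has a unique minimizer $z$. Every minimizing sequence has the form $(z+d_n)$ with $(d_n)$ weakly null. Suppose that for such a sequence $\inf\|d_n\|>0$.

For $\omega\in\beta C$ let
$$\sigma_c^\omega(x)=\lim_{y\to\omega}\|x+z-y\|_c,\qquad f_{c,n}(\omega)=\sigma_c^\omega(d_n)^2-\sigma_c^\omega(0)^2 .$$
Continuous convex functions are weakly lower semicontinuous. Hence $\liminf_nf_{c,n}(\omega)\ge0$ for all $c$ and $\omega$. By dominated convergence, $\int\sum_cp_cf_{c,n}^-\,d\mu\to0$.

The contribution of $|\cdot|^2$ to $\tau_\mu$ is also weakly lower semicontinuous, and $\tau_\mu(z+d_n)\to\tau_\mu(z)$. Therefore $\limsup_n\int\sum_cp_cf_{c,n}\,d\mu\le0$. Consequently $\int\sum_cp_c|f_{c,n}|\,d\mu\to0$. After passing to a subsequence we can fix $\omega$ such that
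$$\sigma_c^\omega(d_n)\to\sigma_c^\omega(0)\quad\text{for all }c\in\Gamma .\tag{2}$$

Put $\lambda(x)=\lim_{y\to\omega}\|x+z-y\|$ and $\rho=\lambda(0)$. The function $\lambda$ is convex and 1-Lipschitz, and $\|x\|\le\lambda(x)+\rho$. Taking $c=0$ in (2) gives $\lambda(d_n)\to\rho$. In particular $\rho>0$. Since
$$\sigma_c^\omega(x)=\lambda\big(x+\lambda(x)c\big)+\lambda\big(x-\lambda(x)c\big),$$
we get from (2) that
$$\lambda(d_n+\rho c)+\lambda(d_n-\rho c)\to\lambda(\rho c)+\lambda(-\rho c).$$
Each term on the left has lower limit at least the corresponding term on the right. So each converges to that term. By density,
$$\lambda(x+d_n)\to\lambda(x)\quad\text{for all }x\in X .$$

Choose $n_1<n_2<\cdots$ so that $\lambda(x+d_{n_j})\le\lambda(x)+2^{-j}$ whenever $x$ is a sum of distinct terms among $d_{n_1},\dots,d_{n_{j-1}}$, the empty sum included. Then $\|\sum_{j\in F}d_{n_j}\|\le2\rho+1$ for all finite $F$. Hence $X$ contains $c_0$, a contradiction. ∎

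Part a) follows. Take $\mu$ invariant, and let $z$ be as in Lemma 2.3. By Lemma 2.1 the sequence $(T^nz)$ is minimizing, so it converges to $z$.

The property in b) passes to closed subspaces. We may therefore assume that $X$ has a normalized boundedly complete basis $(e_i)$. We may also assume that $\|P_I\|\le1$ for the basis projection onto each interval $I$. Write $P_k=P_{[1,k]}$ and $Q_k=\mathrm{Id}-P_k$, with $Q_0=\mathrm{Id}$. Put $|x|^2=\sum2^{-i}e_i^*(x)^2$. On bounded sets $|\cdot|$ induces the topology of coordinatewise convergence. By bounded completeness $B_X$ is compact in this topology.

Let $(\delta_n)$ be the unit vectors of $c_{00}$. For $\pi=\{m_1<\dots<m_r\}\subseteq\mathbb N$, with $m_0=0$, set
$$v_\pi(x)=\sum_{l=1}^r\big\|P_{(m_{l-1},m_l]}x\big\|\,\delta_{m_l}.$$
Suprema over vectors of this kind are familiar from the construction $Z^V$ in [OSZ].

**Lemma 2.4.** *There is a norm $\|\cdot\|_W\ge\|\cdot\|_\infty$ on $c_{00}$ with the following properties.*

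a) *If $0\le v\le v'$ then $\|v\|_W\le\|v'\|_W$.*

b) *$\|v_\pi(x)\|_W\le\|x\|$ for all $x$ and $\pi$.*

c) *$\sup_j\|\delta_{m_1}+\dots+\delta_{m_j}\|_W=\infty$ whenever $m_1<m_2<\cdots$.*

*Proof.* Consider the sequences $v$ such that $|v(n)|\le v_\pi(x)(n)$ for all $n$, for some $x\in B_X$ and some $\pi$. Let $K\subseteq[-1,1]^{\mathbb N}$ be their pointwise closure.

We claim that $K\subseteq c_0$. Suppose $v\in K$ and $|v(n_l)|>\delta>0$ for $n_1<n_2<\cdots$, and let $n_0=0$. For each $k$ there are $x_k\in B_X$ and $\pi$ with $v_\pi(x_k)(n_l)>\delta$ for $l\le k$. Then $n_1,\dots,n_k\in\pi$, so $\|P_{(n_{l-1},n_l]}x_k\|>\delta$ for $l\le k$. A coordinatewise cluster point $x\in B_X$ of $(x_k)$ satisfies $\|P_{(n_{l-1},n_l]}x\|\ge\delta$ for all $l$. This is impossible, and the claim follows.

Thus $K$ is weakly compact in $c_0$. By Krein's theorem so is its closed convex hull $W$. The set $W$ is solid and contains every $\delta_n=v_{\{n\}}(e_n)$. Its gauge on $c_{00}$ satisfies a) and b). If c) failed, a positive multiple of the indicator of an infinite set would lie in the pointwise compact set $W\subseteq c_0$. ∎

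Now let $\Gamma$ be the set of nonnegative elements of $c_{00}$ with rational coordinates. For $c\in\Gamma$ put $R_c=1+\|c\|_W$ and
$$N_c(x)=\sup_\pi\big\|\,\|x\|c+v_\pi(x)\big\|_W .$$
These are our type norms. Each coordinate of $\|x\|c+v_\pi(x)$ is a seminorm in $x$, and it does not increase when $x$ is replaced by $Q_kx$. So Lemma 2.4 shows that $N_c$ is a norm with
$$\max(1,\|c\|_W)\,\|x\|\le N_c(x)\le R_c\|x\|,\qquad N_c(Q_kx)\le N_c(x).\tag{3}$$
Choose $p_c>0$ with $\sum p_cR_c^2\le1$, and choose $0<\gamma_k<1$ with $\gamma_k\uparrow1$. Define two equivalent norms by
$$N(x)^2=\sum_{c\in\Gamma}p_cN_c(x)^2,\qquad 
|||x|||^2=|x|^2+\sum_{c\in\Gamma}p_c\Big(\sup_{k\ge0}\gamma_kN_c(Q_kx)\Big)^2.\tag{4}$$
We shall show that $|||\cdot|||$ satisfies b).

**Lemma 2.5.** a) *Suppose $u=P_mu$, $u'=Q_mu'$ and $\|u\|\ge\theta\|u'\|$, where $\theta\ge0$ is rational. Then $N_c(u+u')\ge N_{c+\theta\delta_m}(u')$.*

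b) *For all $v,x\in X$, $t\ge0$ and $k$ we have $|||v|||\ge\gamma_kN(Q_kv)$ and*
$$|||v+tx|||^2\le|v+tx|^2+N(v)^2+2t\|v\|\,\|Q_kx\|+\frac{t^2\|x\|^2}{1-\gamma_k}.$$

*Proof.* a) Given $\pi$, let $\pi'=\{m\}\cup\{n\in\pi:n>m\}$. Then $v_{\pi'}(u+u')=\|u\|\delta_m+v_\pi(u')$. Also $\|u+u'\|\ge\|u'\|$. Thus, coordinatewise,
$$\|u+u'\|c+v_{\pi'}(u+u')\ge\|u'\|(c+\theta\delta_m)+v_\pi(u').$$
Apply Lemma 2.4 a) and take the supremum over $\pi$.

b) The first inequality is immediate from (4). For $j\ge k$, (3) gives
$$\gamma_jN_c(Q_j(v+tx))\le N_c(v)+tR_c\|Q_kx\| .$$
For $j<k$ the same quantity is at most $\gamma_k(N_c(v)+tR_c\|x\|)$. By convexity of the square, $\gamma^2(\alpha+\beta)^2\le\alpha^2+\beta^2/(1-\gamma)$ for $0<\gamma<1$. So in both cases the square of the quantity is at most
$$N_c(v)^2+R_c^2\Big(2t\|v\|\,\|Q_kx\|+\frac{t^2\|x\|^2}{1-\gamma_k}\Big).$$
Multiply by $p_c$ and sum. ∎

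**Lemma 2.6.** *Let $\nu$ be a mean on a bounded set $C\subseteq X$, and let $a,w\in X$. Suppose that $\int|y-w|\,d\nu(y)=0$ and that for all $t\in[0,1]$,*
$$\iint|||y-y'|||^2\,d\nu(y')\,d\nu(y)\le\iint|||ta+(1-t)y-y'|||^2\,d\nu(y')\,d\nu(y).\tag{5}$$
*Then $\int\|y-w\|\,d\nu(y)=0$.*

*Proof.* After a translation we may assume $w=0$. Then $\int\|P_ky\|\,d\nu(y)=0$ for every $k$. Let $M=\sup_{y\in C}\|y\|$ and consider the convex function
$$h(t)=\iint N\big((1-t)y-y'\big)^2\,d\nu(y')\,d\nu(y).$$
By Lemma 2.5 b) the left side of (5) is at least $\gamma_k^2h(0)$ for all $k$. Hence it is at least $h(0)$. Estimating the right side by the same lemma, we get
$$h(0)\le h(t)+4Mt\|Q_ka\|+\Big(1+\frac1{1-\gamma_k}\Big)t^2\|a\|^2 .$$
Divide by $t$, let $t\downarrow0$, and then let $k\to\infty$. We find that the right derivative of $h$ at $0$ is nonnegative. So $h(0)\le h(1)$.

Put
$$\psi(c)=\Big(\int N_c(y')^2\,d\nu(y')\Big)^{1/2},\qquad\psi_y(c)=\Big(\int N_c(y-y')^2\,d\nu(y')\Big)^{1/2}.$$
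The series in (4) converge uniformly on bounded sets. So $h(0)\le h(1)$ says that
$$\sum_{c\in\Gamma}p_c\int\big(\psi_y(c)^2-\psi(c)^2\big)\,d\nu(y)\le0 .\tag{6}$$

Fix $y\in C$, an integer $m$, and a rational $\theta\ge0$ with $\|P_my\|\ge\theta M$. Apply Lemma 2.5 a) with $u=P_my$ and $u'=-Q_my'$. For all $y'\in C$ this gives
$$N_c(y-y')\ge N_{c+\theta\delta_m}(Q_my')-R_c\|Q_my\|-R_c\|P_my'\| .$$
Since $\int\|P_my'\|\,d\nu(y')=0$, Minkowski's inequality yields
$$\psi_y(c)\ge\psi(c+\theta\delta_m)-R_c\|Q_my\| .\tag{7}$$
Taking $\theta=0$ and letting $m\to\infty$ shows that $\psi_y(c)\ge\psi(c)$. Thus every integrand in (6) is nonnegative, and
$$\int\big(\psi_y(c)^2-\psi(c)^2\big)\,d\nu(y)=0\quad\text{for each }c\in\Gamma .\tag{8}$$

Suppose that $\int\|y\|\,d\nu>0$. Then for some rational $\theta>0$ the set $A=\{y\in C:\|y\|>\theta M\}$ has $\int1_A\,d\nu>0$. Let $c\in\Gamma$ and $\eta>0$. By (8) there is $y\in A$ with $\psi_y(c)<\psi(c)+\eta$. By (7),
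$$\psi(c+\theta\delta_m)<\psi(c)+2\eta\quad\text{for all sufficiently large }m .$$
We may now repeat the argument at the new center $c+\theta\delta_m$. Starting from $c=0$ and using summable errors, we obtain $m_1<m_2<\cdots$ with
$$\sup_j\psi\big(\theta(\delta_{m_1}+\dots+\delta_{m_j})\big)<\infty .$$
But (3) gives $\psi(c)\ge\|c\|_W\int\|y\|\,d\nu$. This contradicts Lemma 2.4 c). ∎

We can now prove b). Let $T:C\to C$ satisfy $(*)$ for the norm (4), and fix $a\in C$. Let $\nu_j$ be given by Lemma 2.2 with $m=2$ and $\eta=1/j$. The parallelogram law for $|\cdot|$ gives
$$\tau_\mu\Big(\frac{y+y'}2\Big)\le\frac{\tau_\mu(y)+\tau_\mu(y')}2-\frac14|y-y'|^2 .$$
So the case $t=0$ of Lemma 2.2 yields $\iint|y-y'|^2\,d\nu_j(y')\,d\nu_j(y)\le4/j$. Choose $w_j\in C$ with $\int|w_j-y'|^2\,d\nu_j(y')\le5/j$.

Pass to a subsequence along which $|w_j-w|\to0$ for some $w\in X$. Let $\nu$ be a weak* cluster point of the corresponding $\nu_j$. Then $\nu$ is invariant and $\int|y-w|\,d\nu=0$.

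By Lemma 2.2 and convexity, every invariant $\mu$ satisfies
$$\int\tau_\mu(y)\,d\nu_j(y)\le\int\tau_\mu\big(ta+(1-t)y\big)\,d\nu_j(y)+\frac1j .$$
Take $\mu=\nu$ and pass to the cluster point. The result is (5). By Lemma 2.6, $\int\|y-w\|\,d\nu=0$. Lemma 2.1 now shows that $w\in C$ and $T^nw\to w$.

Only c) remains. The following lemma applies to every equivalent norm. Its proof begins with James' blocking argument [J].

**Lemma 2.7.** *If a separable space $(X,\|\cdot\|)$ contains $c_0$, then some weakly compact convex set $C\subseteq X$ has a continuous self-map which satisfies $(*)$ and has no fixed point.*

*Proof.* Let $(x_n)$ be equivalent to the unit vector basis of $c_0$. Let $M_k$ be the supremum of $\|\sum_{n\ge k}a_nx_n\|$ over finitely supported coefficients with $|a_n|\le1$. After scaling, $M_k\downarrow1$. Choose successive blocks $y_n$ of $(x_n)$, with coefficients in $[-1,1]$, such that $\|y_n\|\to1$. Then $(y_n)$ is equivalent to the unit vector basis of $c_0$, and
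$$\lim_{k\to\infty}\ \sup_{|a_n|\le1}\Big\|\sum_{n\ge k}a_ny_n\Big\|=1 ,\tag{9}$$
the sums again being finite. Choose $f_n\in S_{X^*}$ with $f_n(y_n)\to1$. Passing to a subsequence, assume that $f_n\to g$ weak*.

We may also assume that $g(y_n)=0$ for all $n$. Indeed, if $g(y_p)\ne0$, discard $y_1,\dots,y_p$ and replace each remaining $y_n$ by $y_n-g(y_n)y_p/g(y_p)$. Since $\sum|g(y_n)|<\infty$, the properties listed above are preserved. Note that (9) implies $f_n(y_{n\pm1})\to0$.

Let $\zeta:[0,\infty)\to X$ be the polygonal path which at the times $0,1,2,\dots$ passes through
$$y_1,\quad y_1+y_2,\quad y_2,\quad y_2+y_3,\quad y_3,\ \dots$$
It is Lipschitz, and it is a homeomorphism onto a closed set. Moreover $\zeta(s)\to0$ weakly as $s\to\infty$. Hence the closed convex hull $C$ of the path is weakly compact, and $g=0$ on $C$.

Each $\zeta(s)$ has the form $y_n+\theta y_{n\pm1}$ with $0\le\theta\le1$. Using (9) and the functionals $f_n$, we obtain
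$$\limsup_{s,s'\to\infty}\|\zeta(s)-\zeta(s')\|\le1\le\liminf_{s\to\infty}\|x-\zeta(s)\|\quad\text{for all }x\in C.\tag{10}$$

By Tietze's theorem $\zeta^{-1}$ extends to a continuous function $h_0:C\to[0,\infty)$. With the convention $1/0=\infty$, put
$$h(x)=\min\big\{h_0(x),\ \|x-\zeta(h_0(x))\|^{-1}\big\},\qquad Tx=\zeta\big(\sqrt{h(x)^2+1}\big).$$
The function $h$ is continuous and $h(\zeta(s))=s$. So $T$ is continuous, it has no fixed point, and $T^nx=\zeta(\sqrt{h(x)^2+n})$.

Fix $x\in C$ and $\eta>0$. If $h(y)\ge R$, then $y$ is within $1/R$ of $\zeta([R,\infty))$. By (10) we can therefore choose $R$ so that $\|x-y\|\ge1-\eta$ whenever $h(y)\ge R$. Also by (10), for large $n$ we have $\|T^nx-T^ny\|\le1+\eta$ for all $y\in C$. Finally, $\|T^nx-T^ny\|\to0$ uniformly on $\{y:h(y)\le R\}$, because $\zeta$ is Lipschitz. Hence $(*)$ holds. ∎

This completes the proof of the Main Theorem.

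**Remark.** Part c) shows that the hypothesis in a) is sharp. We do not know whether the conclusion of b) holds for every separable space which does not contain $c_0$. Our proof of b) needs the coordinatewise limit $w$ to belong to the space with the basis.

## §3. Corollaries

The first corollary answers the questions raised in §1.

**Corollary 3.1.** *Every separable dual space has an equivalent norm in which each asymptotically nonexpansive self-map of a closed bounded convex set has a fixed point. This applies to all separable reflexive spaces, to $\ell_1$, and to James' quasi-reflexive space. In particular the property does not imply reflexivity, even among spaces which do not contain $\ell_1$.*

For spaces with an unconditional basis we obtain a converse to the theorem of Dowling, Lennard and Turett.

**Corollary 3.2.** *For a space $X$ with an unconditional basis the following are equivalent.*

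1) *$X$ does not contain $c_0$.*
2) *In some equivalent norm, every continuous self-map of a closed bounded convex set which satisfies $(*)$ has a fixed point.*
3) *In some equivalent norm, every asymptotically nonexpansive self-map of a closed bounded convex set has a fixed point.*

*Proof.* Under 1) the basis is boundedly complete [LT, 1.c.10]. So $X$ is isomorphic to a separable dual, and part b) of the Main Theorem gives 2). Clearly 2) implies 3). By [DLT], 3) implies 1). ∎

Parts a) and c) give a characterization valid for all separable spaces.

**Corollary 3.3.** *For a separable space $X$ the following are equivalent.*

1) *$X$ does not contain $c_0$.*
2) *In some equivalent norm, every continuous self-map of a weakly compact convex set which satisfies $(*)$ has a fixed point.*

For the unit vector basis of $\ell_1$ we have $W=B_{\ell_1}$ and $N_c=R_c\|\cdot\|_1$. The square of the norm (4) is then $|x|^2$ plus a multiple of $\|x\|_L^2$. By using long averages in Lemma 2.2 we can dispense with the term $|x|^2$.

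**Proposition 3.4.** *Let $C\subseteq(\ell_1,\|\cdot\|_L)$ be closed, bounded and convex, and let $T:C\to C$ satisfy $(*)$. Then $T^nz\to z$ for some $z\in C$.*

*Proof.* Fix $a\in C$. Let $\nu_m$ be given by Lemma 2.2 for $m$ variables and $\eta=1/m$. Let $\nu$ be a weak* cluster point of $(\nu_m)$.

For $\omega\in\beta C$ let $w(\omega)$ be the coordinatewise limit of $y$ along $\omega$, and let $b(\omega)=\lim_{y\to\omega}\|y-w(\omega)\|_1$. Then
$$\lim_{y\to\omega}\|Q_k(x-y)\|_1=\|Q_k(x-w(\omega))\|_1+b(\omega).$$
The map $(w,b)$ is bounded and Borel measurable from $\beta C$ into $\ell_1\times[0,\infty)$. Let $\mathbb P$ be its distribution under $\nu$. Denote the support of $\mathbb P$ by $S$ and its barycenter by $(\bar w,\bar b)$. Put
$$\phi(x,s)=\sup_k\gamma_k\big(\|Q_kx\|_1+s\big),\qquad\Psi(x,s)=\int\phi(x-w',s+b')^2\,d\mathbb P(w',b').$$
We have $\lim_{y\to\omega}\|x-y\|_L=\phi(x-w(\omega),b(\omega))$. Hence $\tau_\nu(x)=\Psi(x,0)$.

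Let $\xi_k(y)=(P_ky,\|Q_ky\|_1)$. When $w'=P_kw'$, the suprema defining $\phi(y-w',b')$ and $\phi(P_ky-w',\|Q_ky\|_1+b')$ have the same terms up to index $k$. For general $w'$ these two numbers therefore differ by at most
$$2\|Q_kw'\|_1+(1-\gamma_k)(\|y\|_1+b').$$
Consequently $\varepsilon_k=\sup_C|\Psi\circ\xi_k-\tau_\nu|\to0$. The limit of $\xi_k$ along $\omega$ is $(P_kw,\|Q_kw\|_1+b)$. It follows that $\int\tau_\nu\,d\nu=\int\Psi\,d\mathbb P$ and $\int\xi_k\,d\nu\to(\bar w,\bar b)$.

The function $\Psi$ increases in its second variable, and $\|Q_k\cdot\|_1$ is convex. So
$$\tau_\nu\Big(ta+\frac{1-t}m\sum y_i\Big)\le\Psi\Big(t\xi_k(a)+\frac{1-t}m\sum\xi_k(y_i)\Big)+\varepsilon_k .$$
Under the iterated mean $\nu_m$, the vector $\frac1m\sum\xi_k(y_i)\in\mathbb R^{k+1}$ has variance $O(1/m)$, since the cross terms vanish. Apply Lemma 2.2 with $\mu=\nu$, pass to the cluster point, and let $k\to\infty$. We get
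$$\int\Psi\,d\mathbb P\le\Psi\big(ta+(1-t)\bar w,\ (1-t)\bar b\big),\qquad0\le t\le1 .\tag{11}$$

At $t=0$, Jensen's inequality shows that equality holds in (11). By continuity, for each $(w',b')\in S$ the convex function $F(w,b)=\phi(w-w',b+b')$ then satisfies
$$F(\bar w,\bar b)=\int F\,d\mathbb P=\Big(\int F^2\,d\mathbb P\Big)^{1/2}.$$
So $F$ is constant on $S$, with value $F(w',b')=2b'$. Interchanging $(w,b)$ and $(w',b')$ shows that $b=\bar b$ throughout $S$.

Suppose $\bar b>0$. Since $\gamma_k<1$ and $Q_kx\to0$ for every $x$, the function $F$ is Gâteaux differentiable at $(w',\bar b)$ with derivative $(x,s)\mapsto s$. Let $\ell$ be a continuous affine minorant of $F$ which agrees with $F$ at $(\bar w,\bar b)$. Then $\int(F-\ell)\,d\mathbb P=0$, so $\ell$ agrees with $F$ on $S$, and in particular at $(w',\bar b)$. Thus $(x,s)\mapsto s$ is the only subgradient of $F$ at $(\bar w,\bar b)$, and it is the Gâteaux derivative there.

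By dominated convergence, the right side of (11) has right derivative $-4\bar b^2<0$ at $t=0$. This contradicts (11), where equality holds at $t=0$.

Hence $\bar b=0$. Then $\phi(w-w',0)=0$ for any two points of $S$, so $S$ is a single point $(z,0)$. Thus $\int\|y-z\|_1\,d\nu=0$, and Lemma 2.1 finishes the proof. ∎

This gives a negative answer to [BS, Problem 1].

**Corollary 3.5.** *Let $C\subseteq(\ell_1,\|\cdot\|_L)$ be closed, bounded and convex. Suppose $T:C\to C$ satisfies*
$$\|T^nx-T^ny\|_L\le\kappa_n\|x-y\|_L^{\alpha_n}\qquad(x,y\in C,\ n\in\mathbb N),$$
*where $0<\alpha_n\le1$, $\alpha_n\to1$ and $\kappa_n\to1$. Then $T$ has a fixed point.*

*Proof.* The map $T$ is continuous. It satisfies $(*)$ because $\kappa_nr^{\alpha_n}\to r$ uniformly on bounded subsets of $[0,\infty)$. ∎
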